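# On Beating 1/(k+1) for Matroid Intersection and Matchoid Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prophet inequalities and online contention resolution schemes (OCRS) under a $k$-matchoid constraint, with independent elements that arrive in adversarial order. This class contains the intersection of any $k$ matroids, as well as matchings in hypergraphs of rank $k$. The best known guarantee is $1/(k+1)$, due to MacRury, Nuti and Vondrák, and it is optimal for $k=1$. For $k\ge2$ it has been beaten for matchings, where every matroid has rank one, but not for general matroids. We show that $1/(k+1)$ is not optimal for any $k\geq 2$.

Our first result is a prophet inequality with guarantee $1/(k+1-\varepsilon_k)$ against the ex-ante relaxation, where $\varepsilon_k>0$ is a very small constant that depends only on $k$. Our second result is an OCRS with the same guarantee. In particular, both beat $1/3$ for the intersection of two arbitrary matroids. The proof is a stability argument. If no online policy does noticeably better than $1/(k+1)$, then, after small contractions, the matroids consist mostly of fully loaded parallel classes. On such instances a greedy policy with subsampling does better.

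## 1 Introduction

In many allocation problems, requests arrive one at a time and each must be accepted or rejected on arrival. A prophet inequality compares an online policy that knows the value distributions with the best feasible set in hindsight. An online contention resolution scheme rounds a fractional solution online while preserving a fixed fraction of every coordinate. For a single matroid, the optimal guarantee in both problems is $1/2$ [KW12, LS18].

Much less is known when several matroids must be respected at once. For the intersection of $k$ matroids, Kleinberg and Weinberg [KW12] obtained $1/(4k-2)$, and Feldman, Svensson and Zenklusen [FSZ16] obtained $1/((e+o(1))k)$. Recently, MacRury, Nuti and Vondrák [MNV26] reached $1/(k+1)$ for every $k$-matchoid.

There are reasons to suspect that this is the final answer. It is optimal for $k=1$. When $k$ is a prime power, it is also optimal if elements arrive in batches with at most one active element per batch [MMZ24]. On the other hand, with independent elements it can be beaten for graph and hypergraph matchings [EFGT20, MMZ24]. Those arguments use the fact that an edge is always blocked by a single other edge. In a general matroid, an element can be blocked through a circuit of any length.

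**Our Results:** We give, to the best of our knowledge, **the first guarantee above $1/(k+1)$ for general matroids**. For every $k\ge2$ there is a constant $\varepsilon_k>0$ for which the following hold.

> **Result I:** For every $k$-matchoid and independent nonnegative values, some online policy obtains a $\frac1{k+1-\varepsilon_k}$ fraction of the ex-ante relaxation, and hence of the prophet's value. The arrival order may be unknown and chosen adaptively.

> **Result II:** For every $k$-matchoid, every point in its natural relaxation, and every fixed, known arrival order, there is a $\frac1{k+1-\varepsilon_k}$-selectable OCRS.

The constant does not depend on the number of elements, the ranks, or representability. It is extremely small, and we neither determine the optimal constant nor make claims about running time. When $k-1$ is a prime power, the integrality gap prevents any OCRS from exceeding $1/(k-1)$ (see [MNV26]). For such $k$, only the additive term in the denominator can be improved.

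### 1.1 Our Approach and Techniques

The analysis of [MNV26] gives each element a price in each of its matroids. The prices of the selected elements pay for the surplus of the elements that they block, so an element blocked in two matroids is paid for twice. We assume that this analysis is nearly tight for the optimal policy, and derive enough structure to force double payments.

**Low-Margin Elements (Section 3):** Prices also pay for elements that become spanned only after they have arrived. We bound this waste from below with a potential function. It follows that, in a nearly tight instance, almost all surplus belongs to rare elements whose weights far exceed their prices. The other elements can then be sampled at any rate with almost no loss.

**The Structure of Tight Instances (Section 4):** Since a policy may choose a very small sampling rate, even a very sparse sample must span as much surplus as it pays for. We show that this forces the surplus into parallel classes of load about one. We then modify the matroids slightly, so that a sample of rate $\kappa$ spans any given element with probability at most about $\kappa$.

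**Double Blocking (Section 5):** Fix an element whose $k$ parallel classes have load about one. A counting argument finds many compatible pairs of elements in two different classes. Each such pair blocks the element twice. This last step follows the arguments for matchings in [EFGT20, MMG23, MMZ24].

### 1.2 Related Work

**Matroids and Their Intersections.** Kalantarzadeh and Pashkovich [KP26] used weighted principal partitions to set thresholds in advance. MacRury et al. [MNV26] coordinate such partitions across several matroids through a fixed point. The prices and the baseline analysis in Section 2 are theirs, and we include proofs for completeness. We also use the chain construction of [FSZ16] and the duality argument of Lee and Singla [LS18]. For hardness against the prophet's value when $k$ is large, see [KW12, SVW23, FPT26].

**Matchings.** Gravin and Wang [GW19] obtained $1/3$ for bipartite matchings. Correa et al. [CCF+22] obtained $1/(k+1)$ for bundles of size $k$, using item prices given by a fixed point. Ezra et al. [EFGT20] first beat $1/3$ for graphs, and MacRury, Ma and Grammel [MMG23] improved their constant. Aminian, Niazadeh and Nuti [ANN26] reached $(3-\sqrt5)/2$ for bipartite graphs. Ma, MacRury and Zhang [MMZ24] treat hypergraphs. For these special constraints, the known constants are much better than ours.

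## 2 Preliminaries

**Online Selection.** A $k$-matchoid on a finite set $E$ is a family of matroids $M_a$ on ground sets $E_a\subseteq E$, with each element in at most $k$ of the sets $E_a$. A set is feasible if its intersection with every $E_a$ is independent in $M_a$. Write $P(\cdot)$ for the independence polytope of a matroid, and let
$$\mathcal P=\{x\in[0,1]^E: x|_{E_a}\in P(M_a)\text{ for all }a\}.$$

An *instance* consists of a $k$-matchoid, a point $x\in\mathcal P$, weights $w\ge0$, and an adversary. Each element $e$ is active independently with probability $x_e$, and this is revealed when $e$ arrives. A policy irrevocably selects a feasible set of active elements. The adversary may be randomized, and it chooses the next arrival after seeing past activations and decisions. It does not see future activations or the policy's coins.

Let $W=\sum_e x_ew_e$, and let $\mathrm{ALG}$ be the largest expected weight obtained by a policy. We may assume $x>0$ and $W>0$.

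For vectors, $v(A)=\sum_{i\in A}v_i$, and $uv$ is the coordinatewise product. For a set function, $g(A\mid B)=g(A\cup B)-g(B)$. Constants in $O(\cdot)$ depend only on $k$.

**Ports.** By adding free matroids on single elements, assume that every element lies in exactly $k$ matroids. A *port* of $e$ is a pair $(e,a)$ with $e\in E_a$. Let $\Pi$ be the set of ports. Let $M=\bigoplus_aM_a$ be the resulting loopless matroid on $\Pi$, with rank function $r$. We call the summands *components*.

Write $\bar e$ and $\bar S$ for the ports of an element $e$ and of a set $S$. Vectors on $E$ are copied to ports, so $x\in P(M)$. Prices go the other way: they are defined on ports, and the price of an element is $q_e=q(\bar e)$.

**Greedy Policies.** A *strengthening* is a loopless matroid $N$ on $\Pi$ that is a direct sum over the components and whose independent sets are independent in $M$. The direct sum of the successive minors along a chain of flats is a strengthening.

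A *greedy policy in $N$* designates some active elements as candidates. It selects a candidate if it is *available*, meaning that none of its ports is spanned in $N$ by the ports of earlier selections. The output is feasible because the ports of an element lie in different components. For all policies below, whether an element is a candidate is independent of whether it is available on arrival.

**Prices.** A *price vector* is a vector $q\in\mathbb R_+^\Pi$ such that $\{q>\tau\}$ is a flat of $M$ for every $\tau\geq0$. Its level sets are called *layers*. Let $N_q$ be the direct sum of the minors $(M|\{q\ge\tau\})/\{q>\tau\}$, and define
$$h_q(A)=\sum_\tau \tau\cdot r\big(A\cap\{q=\tau\}\,\big|\,\{q>\tau\}\big),\qquad \|q\|=h_q(\Pi)=\int_0^\infty r(\{q>\tau\})\,d\tau .$$
The function $h_q$ is monotone, submodular, and unchanged by taking spans in $N_q$. It satisfies $h_q(A)\le q(A)$, with equality when $A$ is independent in $N_q$. Also, $(vq)(\Pi)\le\|q\|$ for every $v\in P(M)$.

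The next two lemmas are standard. Their proofs are in Appendix A.

**Lemma 1.** *Let $\phi$ be supermodular. Among the maximizers of $\phi$ over supersets of $A$ there is a largest one. It can only grow when $A$ grows or when a nonnegative additive function is added to $\phi$.*

We apply Lemma 1 to a nonnegative additive function minus a positive multiple of $r$ or $h_q$. The largest maximizer is then a flat of the corresponding matroid.

**Lemma 2 (Principal Partition).** *For $v\in\mathbb R_+^\Pi$ and $\tau>0$, let $F_\tau$ be the largest maximizer of $v-\tau r$. Let $p^v_\pi=\sup\{\tau:\pi\in F_\tau\}$, with $\sup\emptyset=0$. Then $p^v$ is a price vector, and:*

1. *$v(A\setminus F_\tau)\le\tau\, r(A\mid F_\tau)$ for all $A$;*
2. *$\|p^v\|=v(\Pi)$;*
3. *$p^v$ is nondecreasing and continuous in $v$;*
4. *$v(A)\le h_{p^v}(A)$ for all $A$, and $v/p^v\in P(M)$, where $0/0=0$.*

**The $1/(k+1)$ Guarantee [MNV26].** Apply Brouwer's theorem on $\prod_e[0,x_ew_e]$. It gives a *surplus vector* $\zeta\in\mathbb R_+^E$ such that, with $p=p^\zeta$,
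$$\zeta_e=x_ez_e,\qquad z_e=(w_e-p_e)^+.$$
Since $W>0$, we have $\zeta\ne0$. Rescale $w$ so that $\zeta(E)=1$. Then $\|p\|=\zeta(\Pi)=k$, and
$$W=1+(xp)(E)-\sum_e x_e(p_e-w_e)^+\le k+1.\tag{1}$$

For $A\subseteq\{z>0\}$, run the greedy policy in $N_p$ whose candidates are the active elements of $A$. Let $S$ be its output, and let $a_e$ be the probability that $e$ is available on arrival. Let $B$ be the set of ports that are already spanned when their element arrives. Then
$$\mathbb E[w(S)]=\sum_{e\in A}\zeta_ea_e+\mathbb E[p(S)]\ \ge\ \zeta(A)+\mathbb E[p(S)-\zeta(B)].\tag{2}$$
By Lemma 2, $\zeta(B)\le h_p(\bar S)=p(S)$. Taking $A=\{z>0\}$ gives $\mathrm{ALG}\ge1\ge W/(k+1)$.

**Definition 1.** An instance is *$\varepsilon$-tight* if $\mathrm{ALG}\le1+\varepsilon$ and $W\ge k+1-\varepsilon$.

By (1), an $\varepsilon$-tight instance satisfies
$$(xp)(E)\ge k-\varepsilon,\qquad \sum_e x_e(p_e-w_e)^+\le\varepsilon.\tag{3}$$

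**Theorem 1.** *For every $k\ge2$ there is $\varepsilon_k\in(0,1)$ such that no instance is $\varepsilon_k$-tight. Consequently, $\mathrm{ALG}\ge W/(k+1-\varepsilon_k)$ on every instance.*

## 3 Bounding the Surplus of Low-Margin Elements

In this section, we show that almost all surplus in a tight instance belongs to elements whose margin $z_e$ is much larger than their price. For $\eta\in(0,1]$, let
$$A_\eta=\{e:z_e>0,\ z_e\ge\eta p_e\}.$$
Note that $\zeta(E\setminus A_\eta)\le\eta\,(xp)(E)\le k\eta$.

### 3.1 The Slack in the Greedy Analysis

**Lemma 3.** *Consider the policy in (2) with $A\supseteq A_\eta$, and let $m=\mathbb E[p(S\cap A_\eta)]$. Then*
$$\mathbb E[p(S)-\zeta(B)]\ge\frac{\eta^2m^2}{8k}.$$

*Proof.* Write $h=h_p$ and $c=\eta m/(2k)\le1/2$. Let $S_t$ be the selected set after $t$ of the $n=|E|$ arrivals. Let $V_t$ consist of the ports of those elements of $A_\eta$, among the first $t$ arrivals, that were available on arrival. Define
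$$\phi_t(F)=\zeta(F\setminus V_t)-(1-c)h(F),\qquad \Phi_t=\max_{F\supseteq\bar S_t}\phi_t(F).$$
Let $X_t$ be the largest maximizer of $\phi_t$ over supersets of $\bar S_{t-1}$. Let $L$ be the largest unconstrained maximizer of $\phi_n$.

Call a port of $V_t\setminus V_{t-1}$ *inner* if it lies in $X_t$, and *outer* otherwise. This label is determined before the $t$-th activation is revealed. We bound the price of the selected ports of each kind in terms of $h(\bar S\mid L)$.

By Lemma 1, the flat $X_t$ contains $\bar S_{t-1}\cup L$. So every selected outer port adds its full price to $h(\bar S\mid L)$. Thus the selected outer ports have total price at most $h(\bar S\mid L)$.

Let $I_t$ be the set of inner ports at time $t$, and let $I=\bigcup_tI_t$. We have
$$\Phi_t\le\phi_t(X_t)=\phi_{t-1}(X_t)-\zeta(I_t)\le\Phi_{t-1}-\zeta(I_t).$$
Moreover, $\Phi_0\le ck$ because $\zeta\le h$. At the end, $\Phi_n\ge\phi_n(\bar S\cup L)\ge-h(\bar S\mid L)$ because $\phi_n(L)\geq0$. Hence $\zeta(I)\le ck+h(\bar S\mid L)$.

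An inner port $\pi$ is selected with conditional probability $x_\pi$, and $x_\pi p_\pi\le\zeta_\pi/\eta$. Therefore
$$m\le\mathbb E[h(\bar S\mid L)]+\frac{ck+\mathbb E[h(\bar S\mid L)]}{\eta},$$
which gives $\mathbb E[h(\bar S\mid L)]\ge(\eta m-ck)/2=\eta m/4$.

Finally, let $F$ be the span of $\bar S$ in $N_p$, so that $B\subseteq F\setminus V_n$. Supermodularity and the optimality of $L$ give $\phi_n(F)\le\phi_n(F\cap L)\le c\,h(F\cap L)$. Using submodularity of $h$,
$$\zeta(B)\le(1-c)h(F)+c\,h(F\cap L)\le h(F)-c\,h(F\mid L)=p(S)-c\,h(\bar S\mid L).$$
Taking expectations proves the lemma. ∎

**Lemma 4.** *For every $\theta\in(0,1)$ there is $\varepsilon\in(0,\theta]$, depending only on $\theta$ and $k$, with the following property. In an $\varepsilon$-tight instance, the set $H=\{e:z_e>0,\ p_e\le\theta z_e\}$ satisfies*
$$\zeta(H)\ge1-O(\theta)\qquad\text{and}\qquad x\mathbf 1_H\in\theta P(M).$$

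*Proof.* Let $\mu=\theta^2$ and $J=\lceil k/\mu\rceil$. Define $\eta_0=\theta$ and $\eta_{j+1}=\eta_j^2\mu^2/(16k^2)$, and take $\varepsilon=\eta_J$. Since $(xp)(E)\le k$, some $j<J$ has $(xp)(A_{\eta_{j+1}}\setminus A_{\eta_j})\le\mu$.

Run the policy in (2) with $A=A_{\eta_{j+1}}$, and let $m=\mathbb E[p(S\cap A_{\eta_j})]$. By Lemma 3 and tightness,
$$\frac{\eta_j^2m^2}{8k}\le k\eta_{j+1}+\varepsilon\le\frac{\eta_j^2\mu^2}{8k}.$$
Thus $m\le\mu$, and $\mathbb E[\zeta(B)]\le\mathbb E[p(S)]\le2\mu$.

Every $e\in A_\theta\setminus H$ belongs to $A$ and has $\zeta_e\le x_ep_e/\theta$. Splitting $\zeta_e=\zeta_e(1-a_e)+\zeta_ea_e$, we get
$$\zeta(A_\theta\setminus H)\le\mathbb E[\zeta(B)]+\mathbb E[p(S)]/\theta\le4\theta.$$
Together with $\zeta(E\setminus A_\theta)\le k\theta$, this proves the first claim.

For a port $\pi$ of $e\in H$, we have $x_\pi=\zeta_e/z_e\le\theta\zeta_\pi/p_\pi$. The second claim follows from Lemma 2. ∎

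### 3.2 The Sampled Greedy Policy

From now on, suppose that the instance is $\varepsilon$-tight, with $\varepsilon$ as in Lemma 4. Let $y=x\mathbf 1_{E\setminus H}$.

For $s\in[0,1]$, let $Q_s$ contain every active element of $H$, and every other active element independently with probability $s$. The *sampled greedy policy of rate $s$* in $N$ has candidate set $Q_s$. For its output $S$, let $\mathrm{Bl}(S)$ be the set of elements with a port in $\mathrm{span}_N(\bar S)$. This set contains every element that was unavailable on arrival.

**Lemma 5.** *Let $q\ge p$ be a price vector with $\|q\|\le k+\alpha$, where $\alpha\le1$. Then*
$$(xq)(H)=O(\theta),\qquad (yq)(E)\ge k-O(\theta),\qquad\sum_e x_e(q_e-w_e)^+\le\alpha+2\varepsilon.\tag{4}$$
*Moreover, in any strengthening, the sampled greedy policy of rate $s$ satisfies*
$$\mathbb E[\zeta(\mathrm{Bl}(S))]\ge\mathbb E[q(S)]-O(\theta+s\alpha).$$

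*Proof.* Lemma 4 gives $(xq)(H)\le\theta\|q\|$. The other bounds in (4) follow from (3), $q\geq p$, and $(xq)(E)\le k+\alpha$.

Since $w\ge z$, we have $\mathbb E[w(S\cap H)]\ge\zeta(H)-\mathbb E[\zeta(\mathrm{Bl}(S))]$. An element $e\notin H$ is selected with probability at most $sx_e$. So (4) gives $\mathbb E[w(S\setminus H)]\ge\mathbb E[q(S)]-O(\theta+s\alpha)$. Add these two inequalities and use $\mathbb E[w(S)]\le1+\varepsilon$. ∎

## 4 The Structure of Tight Instances

Fix a sufficiently small $\kappa>0$, depending only on $k$, and set
$$\lambda=\kappa^8,\qquad\theta=\lambda^4,\qquad\beta=\kappa+\kappa^2.$$
In this section, we prove the following lemma.

**Lemma 6.** *There are a strengthening $N^*$ and a price vector $q^+\ge p$ with $\|q^+\|\le k+O(\kappa^7)$ such that:*

*(a) $\zeta(\mathrm{span}_{N^*}(A))\le q^+(A)+O(\kappa^5)$ for every $A\subseteq\Pi$;*

*(b) $\Pr[\pi\in\mathrm{span}_{N^*}(\bar Q_\kappa)]\le\beta$ for every port $\pi$;*

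*(c) the ports whose parallel class $C$ in $N^*$ has $y(C)<1-\kappa$ have total surplus $O(\kappa^5)$.*

Section 4.1 rounds the prices, and Section 4.2 finds the parallel classes. Section 4.3 makes $x$ nearly feasible in every layer, and Section 4.4 completes the proof.

### 4.1 Rounding the Prices

We first add a little artificial surplus, so that elements with no surplus of their own are also rarely blocked. Let $\zeta'=\zeta+\lambda^2xw$ and $p'=p^{\zeta'}\ge p$. From now on, $F_\tau$ denotes the flat that Lemma 2 associates with $\zeta'$.

Let $\Delta_\tau=r(F_\tau)-x(F_\tau)\ge0$. By (1) and (3),
$$\int_0^\infty\Delta_\tau\,d\tau=\zeta'(\Pi)-(xp')(\Pi)=O(\lambda^2).$$
Consider the grid $\Gamma=\{(1+\lambda)^{j+\omega}:j\in\mathbb Z\}$. For uniform $\omega\in[0,1)$, the expectation of $\sum_{\tau\in\Gamma}\tau\Delta_\tau$ equals this integral divided by $\ln(1+\lambda)$. We can therefore fix $\omega$ so that
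$$\sum_{\tau\in\Gamma}\tau\Delta_\tau=O(\lambda),\qquad\sum_{\tau\in\Gamma}\tau\,r(F_\tau)=O(1/\lambda).\tag{5}$$
The second bound holds for every $\omega$, because $r(F_\tau)$ is nonincreasing and has integral $O(1)$.

Define $q_\pi=\inf\{\tau\in\Gamma:\pi\notin F_\tau\}$, and write $N=N_q$ and $h=h_q$. Then $p'\le q\le(1+\lambda)p'$, so $\|q\|\le k+O(\lambda)$.

For $\tau\in\Gamma$ we have $\{q>\tau\}=F_\tau$. A subset $A$ of the layer of price $\tau$ thus satisfies $\zeta'(A)\le\tau r(A\mid F_\tau)$ and $x(A)\le r(A\mid F_\tau)+\Delta_\tau$. The vector $\zeta'$ vanishes on the layer of price zero. Summing over layers gives, for all $A\subseteq\Pi$,
$$\zeta(A)\le\zeta'(A)\le h(A),\qquad (xq)(A)\le h(A)+O(\lambda).\tag{6}$$

### 4.2 Finding Loaded Parallel Classes

**Lemma 7.** *There is a flat $G$ of $N$ with $h(G)=O(\lambda)$ such that the parallel classes $C$ of $N/G$ satisfy*
$$\sum_C\zeta(C)\min\{y(C),1\}\ge k-O(\lambda).$$

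*Proof.* Run the sampled greedy policy in $N$ at rate $s=\lambda^3$, and write $Q=Q_s$. By (4), $\mathbb E[q(Q)]\le s(k+O(\lambda))$. By (6),
$$\lambda^2(xw)(\mathrm{Bl}(S))\le\zeta'(\mathrm{span}_N\bar S)\le q(Q).$$
Hence $\mathbb E[(xw)(\mathrm{Bl}(S))]=O(\lambda)$, and by (4) the same bound holds with $xq$ in place of $xw$. It follows that
$$\mathbb E[q(S)]\ge s\sum_ey_eq_e\Pr[e\notin\mathrm{Bl}(S)]\ge s(k-O(\lambda)).$$
Lemma 5 now gives $\mathbb E[\zeta(\mathrm{span}_N\bar Q)]\ge s(k-O(\lambda))$.

To turn this into a statement about single ports, define
$$\Psi(A)=\min_{F\supseteq A}\big(2h(F)-\zeta(F)\big).$$
The function $\Psi$ is monotone and additive across components and layers, with $\Psi(\emptyset)=0$. It is submodular, as one sees by taking the union and intersection of two minimizers. Choosing $F=\mathrm{span}_N\bar Q$ shows that $\mathbb E[\Psi(\bar Q)]\le s(k+O(\lambda))$.

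Submodularity gives $\Psi(\bar Q)\ge\sum_{e\in Q\setminus H}\Psi(\bar e\mid\bar Q\setminus\bar e)$. Taking expectations and using independence,
$$\mathbb E[\Psi(\bar Q)]\ge s\sum_\pi y_\pi\,\mathbb E[\Psi(\pi\mid\bar Q)].$$
So $\sum_\pi y_\pi\Psi(\pi\mid\bar Q)+\lambda q(\bar Q)/s$ has expectation at most $k+O(\lambda)$. Both terms are nonnegative, so some realization $T$ of $\bar Q$ satisfies
$$\sum_\pi y_\pi\Psi(\pi\mid T)\le k+O(\lambda),\qquad q(T)=O(\lambda^2).\tag{7}$$

Let $G$ be the largest maximizer of $\zeta-(1+\lambda)h$ over supersets of $T$. Then
$$\lambda h(G)\le(1+\lambda)h(G)-\zeta(G)\le(1+\lambda)h(T),$$
so $h(G)=O(\lambda)$. Optimality also gives
$$\zeta(A\setminus G)\le(1+\lambda)h(A\mid G)\quad\text{for all }A.\tag{8}$$
In particular, the minimum defining $\Psi(G)$ is attained at $G$.

Let $\pi$ belong to a parallel class $C$ of $N/G$, and let $q_C$ be the common price of the ports of $C$. We have
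$$\Psi(\pi\mid T)\ge\Psi(\pi\mid G)=\min_{F\supseteq G\cup\{\pi\}}\big(2h(F\mid G)-\zeta(F\setminus G)\big).$$
By (8), every layer contributes a nonnegative amount to the last expression. In the layer of $\pi$, if $F$ has rank one over $G$, the contribution is at least $2q_C-\zeta(C)$. If the rank is at least two, the contribution is at least $2(1-\lambda)q_C$. In either case,
$$\Psi(\pi\mid T)\ge2(1-\lambda)q_C-\zeta(C).$$
By (4) and (6), $\sum_Cy(C)q_C=(yq)(\Pi\setminus G)\ge k-O(\lambda)$. Substituting into (7) gives
$$\sum_Cy(C)\zeta(C)\ge k-O(\lambda).$$

It remains to truncate $y(C)$ at one. Applying (6) to the union of the classes with $y(C)>1$ yields
$$\sum_Cq_C(y(C)-1)^+\le h(G)+O(\lambda)=O(\lambda).$$
Since $\zeta(C)\le(1+\lambda)q_C$ by (8), the truncation loses only $O(\lambda)$. ∎

### 4.3 Bounding the Load in Every Layer

Inequality (6) says little about layers of very small price, which may still contain ports of valuable elements. We enlarge the flats $F_\tau$ to control the load in those layers as well.

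Let $u=\kappa y+x\mathbf 1_H$ be the vector of marginals of $Q_\kappa$. Then $u\ge\kappa x$ and $u\in(\kappa+\theta)P(M)$.

**Lemma 8.** *There is a price vector $q^+\ge q$ with $\|q^+\|\le k+O(\kappa^7)$ such that, writing $N^+=N_{q^+}$ and $h^+=h_{q^+}$,*
$$u\in\beta P(N^+),\qquad\zeta(A)\le h^+(A)+O(\kappa^7)\ \text{ for all }A.\tag{9}$$
*Moreover, $N^+$ has a flat $G^+$ with $h^+(G^+)=O(\lambda)$ such that the parallel classes $D$ of $N^+/G^+$ satisfy*
$$\sum_D\zeta(D)\min\{y(D),1\}\ge k-O(\kappa^7).\tag{10}$$

*Proof.* For $\tau\in\Gamma$, let $F_\tau^+$ be the largest maximizer of $u-\beta r$ over supersets of $F_\tau$. These flats are nested by Lemma 1, and they are empty for large $\tau$. Let $d_\tau=r(F^+_\tau\mid F_\tau)$. Optimality gives
$$\beta d_\tau\le u(F_\tau^+)-u(F_\tau)\le(\kappa+\theta)(r(F_\tau)+d_\tau)-\kappa x(F_\tau).$$
Thus $(\kappa^2-\theta)d_\tau\le\kappa\Delta_\tau+\theta r(F_\tau)$, and (5) implies
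$$\sum_{\tau\in\Gamma}\tau d_\tau=O(\kappa^7).$$

Set $q^+_\pi=\inf\{\tau\in\Gamma:\pi\notin F^+_\tau\}$. Then $\|q^+\|=\|q\|+\lambda\sum_{\tau\in\Gamma}\tau d_\tau\le k+O(\kappa^7)$.

Optimality of $F_\tau^+$ gives $u(A\setminus F^+_\tau)\le\beta r(A\mid F^+_\tau)$ for all $A$, so $u\in\beta P(N^+)$. A subset $A$ of the new layer of price $\tau>0$ satisfies
$$\zeta(A)\le\tau r(A\mid F_\tau)\le\tau r(A\mid F_\tau^+)+\tau d_\tau.$$
The layer of price zero has no surplus. This proves (9).

Let $G^+$ be the span in $N^+$ of those ports of $G$ whose price did not change. Then $h^+(G^+)\le h(G)$. For $\tau\in\Gamma$, define
$$Z_\tau=\mathrm{span}_M\big(F^+_\tau\cup(G\cap\{q=\tau\})\big).$$
A parallel class of $N/G$ of price $\tau$ is either contained in $Z_\tau$ or disjoint from it. The classes of the first kind have total surplus at most
$$\sum_{\tau\in\Gamma}\tau\,r(Z_\tau\mid F_\tau)\le\sum_{\tau\in\Gamma}\tau d_\tau+h(G)=O(\kappa^7).$$
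A class of the second kind keeps its price and lies inside a parallel class of $N^+/G^+$. Hence (10) follows from Lemma 7. ∎

### 4.4 Proof of Lemma 6

We use the closure procedure of [FSZ16]. The main point is that it contracts very little on our instance.

Write $Q=Q_\kappa$, and start with $X=G^+$. While some port $\pi\notin X$ has $\Pr[\pi\in\mathrm{span}_{N^+}(\bar Q\cup X)]>\beta$, replace $X$ by the span of $X\cup\{\pi\}$. Let $G^*$ be the final flat. Each step raises $h^+(X)$ by $q_\pi^+$ and lowers $\mathbb E[h^+(\bar Q\mid X)]$ by at least $\beta q^+_\pi$. Therefore
$$\beta\,h^+(G^*\mid G^+)\le\mathbb E\big[h^+(\bar Q\mid G^+)-h^+(\bar Q\mid G^*)\big].\tag{11}$$

**Bounding the contraction.** Regard each parallel class $D$ of $N^+/G^+$ as a single point of price $q_D^+$. Choose a basis $\mathcal B$ of these points greedily, in decreasing order of $y(D)$.

For $\ell\in[0,1]$, the classes in $\mathcal B$ with $y(D)\ge\ell$ span all classes with $y(D)\geq\ell$. By (9), their total price is at least $\sum_{D:\,y(D)\ge\ell}\zeta(D)-O(\kappa^7)$. Integrating over $\ell$ and using (10),
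$$\sum_{D\in\mathcal B}q^+_D\min\{y(D),1\}\ge k-O(\kappa^7).$$
Since $(yq^+)(\Pi)\le k+O(\kappa^7)$, it follows that
$$(yq^+)\Big(\Pi\setminus\bigcup\mathcal B\Big)+\sum_{D\in\mathcal B}q^+_D(y(D)-1)^+=O(\kappa^7).\tag{12}$$

Choose $\mathcal B'\subseteq\mathcal B$ that forms a basis of $N^+/G^*$. The total price of $\mathcal B\setminus\mathcal B'$ is $h^+(G^*\mid G^+)$. Say that a class is *hit* if it contains a port of an element of $Q\setminus H$. Class $D$ is hit with probability at most $\kappa y(D)$.

The quantity $h^+(\bar Q\mid G^+)$ is at most the price of the hit classes of $\mathcal B$, plus the price of the ports of $\bar Q$ that lie in $\bar H$ or outside $\bigcup\mathcal B$. The quantity $h^+(\bar Q\mid G^*)$ is at least the price of the hit classes of $\mathcal B'$. By (4) and (12), the right side of (11) is therefore at most
$$\kappa\sum_{D\in\mathcal B\setminus\mathcal B'}q_D^+y(D)+O(\kappa^7)\le\kappa\,h^+(G^*\mid G^+)+O(\kappa^7).$$
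As $\beta-\kappa=\kappa^2$, we conclude that $h^+(G^*)=O(\kappa^5)$.

**Constructing $N^*$.** If $G^*\neq\emptyset$, repeat the procedure in $N^+|G^*$, with sample $\bar Q\cap G^*$ and starting from $X=\emptyset$. By (9), the expected rank of the sample is at most $\beta$ times the rank of $G^*$. Each step lowers its expected rank over $X$ by more than $\beta$. So the procedure stops at a proper subflat of $G^*$.

Recursing gives a chain of flats from $G^*$ down to $\emptyset$. Let $N^*$ be the direct sum of $N^+/G^*$ and the successive minors of this chain.

Property (b) is the stopping condition of the procedure. Property (a) follows from (9), because $\mathrm{span}_{N^*}(A)\subseteq\mathrm{span}_{N^+}(A\cup G^*)$.

For (c), recall that $\zeta(\Pi)=k$. By (10), the classes $D$ with $y(D)<1-\kappa$ have total surplus $O(\kappa^6)$. By (9), $\zeta(G^*)=O(\kappa^5)$. Every class $D$ that is not contained in $G^*$ lies inside a parallel class of $N^*$. This proves (c). ∎

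## 5 An Improved Guarantee for $k$-Matchoids

In this section, we run the sampled greedy policy in $N^*$ at rate $\kappa^2$ and obtain a contradiction. Let $S$ be its output, and let $n_f$ be the number of ports of $f$ in $\mathrm{span}_{N^*}(\bar S)$. Call an element $f$ *saturated* if each of its ports lies in a parallel class $C$ of $N^*$ with $y(C)\ge1-\kappa$.

### 5.1 Bounding the Probability of Double Blocking

**Lemma 9.** *If $k\ge2$, then $\Pr[n_f\ge2]\ge\kappa^4/3$ for every saturated element $f$.*

*Proof.* Let $Q'$ be distributed as $Q_{\kappa^2}$, and let $K=\mathrm{span}_{N^*}(\bar Q')$. By Lemma 6(b), $\Pr[\pi\in K]\le\beta$ for every port $\pi$. For $\pi\notin K$, let $\ell(\pi)=\min\{y(D),2k\}$, where $D$ is the parallel class of $\pi$ in $N^*/K$. For $\pi\in K$, let $\ell(\pi)=0$.

We first bound $\ell$. Add each element $e$ to $Q'$ independently with probability $(\kappa-\kappa^2)y_e$. The resulting set is stochastically dominated by $Q_\kappa$. The ports of a parallel class belong to distinct elements, so Lemma 6(b) gives
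$$\beta\ge\mathbb E\big[1-e^{-(\kappa-\kappa^2)\ell(\pi)}\big]\ge\kappa(1-O(\kappa))\,\mathbb E[\ell(\pi)].$$
Hence
$$\mathbb E[\ell(\pi)]\le1+O(\kappa)\quad\text{for every port }\pi.\tag{13}$$

Let $f_1,\dots,f_k$ be the ports of $f$. Let $U_i$ be the set of elements outside $H$ that have a port in the parallel class of $f_i$ in $N^*$, and let $U=\bigcup_iU_i$. With probability $1-O(\kappa)$, we have $\ell(f_i)\ge\min\{y(U_i),2k\}\ge1-\kappa$. Together with (13) and $\ell\le2k$, this implies
$$y(U_i)=1\pm O(\kappa),\qquad\mathbb E[\ell(f_i)^2]\le1+O(\kappa).\tag{14}$$

Generate the policy's candidate set as $(Q'\setminus U)\cup R$. Here $R$ is independent of $Q'$ and contains each $e\in U$ independently with probability $\kappa^2y_e$. Let $U_0$ be the set of elements that belong to at least two of $U_1,\dots,U_k$.

**Case 1: $y(U_0)\ge\kappa$.** Suppose that $R=\{e\}$ with $e\in U_0$, and that no port of $e$ lies in $K$. Then $e$ is selected, whatever the arrival order, and $n_f\ge2$. These disjoint events have total probability at least $\kappa^3(1-O(\kappa))\ge\kappa^4/3$.

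**Case 2: $y(U_0)<\kappa$.** The sets $U_i'=U_i\setminus U_0$ are disjoint, and $y(U_i')=1\pm O(\kappa)$. Consider the ordered pairs $(e,g)\in U_i'\times U_j'$ with $i\ne j$, and give each the weight $y_ey_g$. Their total weight is $k(k-1)\pm O(\kappa)$.

Call a pair *good* if its $2k$ ports avoid $K$ and are independent in $N^*/K$. Each component contains at most two of these ports. So a pair can fail to be good only if one of its ports lies in $K$, or if two of its ports are parallel in $N^*/K$. Pairs of the first kind have expected total weight $O(\kappa)$.

For a parallel class $D$ of $N^*/K$, let $m_i(D)$ be the $y$-mass of the elements of $U_i'$ with a port in $D$. Let $m(D)=\sum_im_i(D)$. Pairs of the second kind have total weight at most
$$Y=\sum_D\Big(m(D)^2-\sum_im_i(D)^2\Big).$$
For $\pi\in D$ we have $m(D)\le\ell(\pi)$. By (13),
$$\mathbb E\Big[\sum_Dm(D)^2\Big]\le\sum_{e\in U\setminus U_0}y_e\sum_{\pi\in\bar e}\mathbb E[\ell(\pi)]\le k^2+O(\kappa).$$

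For every class, Cauchy–Schwarz gives $\sum_im_i(D)^2\ge m(D)^2/k$. If $f_j\notin K$, its class $D$ has $m_j(D)=y(U_j')$ and $m(D)\le\ell(f_j)$. For these classes, which are distinct, we instead use
$$\sum_im_i(D)^2\ge \frac{m(D)^2}k+y(U_j')^2-\frac{\ell(f_j)^2}k.$$
Combining these bounds with (14),
$$\mathbb E[Y]\le\Big(1-\frac1k\Big)k^2-k\Big(1-\frac1k\Big)+O(\kappa)=(k-1)^2+O(\kappa).$$
The good ordered pairs therefore have expected total weight at least $k-1-O(\kappa)$.

If $(e,g)$ is good and $R=\{e,g\}$, then both elements are selected, whatever the arrival order, and $n_f\ge2$. The events $R=\{e,g\}$ are disjoint for different unordered pairs, and they are independent of $Q'$. Each has probability at least $\kappa^4y_ey_g(1-O(\kappa^2))$. Thus
$$\Pr[n_f\ge2]\ge\frac{\kappa^4}{2}\big(k-1-O(\kappa)\big)\ge\frac{\kappa^4}3.\qquad∎$$

### 5.2 Proofs of the Main Results

*Proof of Theorem 1.* Let $\varepsilon_k$ be given by Lemma 4 for $\theta=\kappa^{32}$, and suppose that an instance is $\varepsilon_k$-tight. Lemmas 6(a) and 5 give
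$$\sum_f\zeta_f\,\mathbb E[n_f]\le\mathbb E[q^+(S)]+O(\kappa^5),\qquad\sum_f\zeta_f\Pr[n_f\ge1]\ge\mathbb E[q^+(S)]-O(\kappa^9).$$
Subtracting, $\sum_f\zeta_f\Pr[n_f\ge2]=O(\kappa^5)$.

By Lemma 6(c), the saturated elements have total surplus $1-O(\kappa^5)$. By Lemma 9, the same sum is then at least $\kappa^4/4$. This is a contradiction when $\kappa$ is small enough in terms of $k$.

So every instance has $\mathrm{ALG}>1+\varepsilon_k$ or $W<k+1-\varepsilon_k$. Since $\mathrm{ALG}\ge1$ and $W\le k+1$ always hold, either alternative gives $\mathrm{ALG}\ge W/(k+1-\varepsilon_k)$. ∎

**Corollary 1 (Result I).** *Let the values be independent, nonnegative and integrable, with quantile functions $\psi_e$. There is an online policy that, against every adversary, has expected value at least*
$$\frac1{k+1-\varepsilon_k}\cdot\max_{x\in\mathcal P}\sum_e\int_{1-x_e}^1\psi_e(t)\,dt.$$
*The maximum is at least the expected value of the best feasible set in hindsight.*

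*Proof.* For the last claim, take $x_e$ to be the probability that $e$ is in the best feasible set.

Now fix a maximizer $x$. Call $e$ active when its value lies in its top $x_e$ quantile, breaking ties at random. Let $w_e$ be its mean value conditioned on being active. A policy that looks only at activations earns $w_e$ in expectation whenever it selects $e$. An adversary that sees past values can be simulated by a randomized adversary that sees only past activations.

There are finitely many deterministic policies and deterministic adversaries for $(x,w)$. Theorem 1 applies to every distribution over adversaries. By the minimax theorem, one randomized policy achieves the guarantee against all of them. ∎

**Corollary 2 (Result II).** *For every $x\in\mathcal P$ and every fixed arrival order, there is a policy that selects each element $e$ with probability at least $x_e/(k+1-\varepsilon_k)$.*

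*Proof.* We follow [LS18]. The achievable vectors of selection probabilities form a compact, convex, downward-closed subset of $\mathbb R_+^E$. If it did not contain $x/(k+1-\varepsilon_k)$, some weights $w\ge0$ would strictly separate this point from the set. That would contradict Theorem 1. ∎

## A Missing Proofs from Section 2

*Proof of Lemma 1.* Let $X$ maximize $\phi$ over supersets of $A$. Let $X'$ maximize $\phi+v$ over supersets of $A'\supseteq A$, where $v\geq0$ is additive. Then
$$(\phi+v)(X\cup X')-(\phi+v)(X')\ge\phi(X\cup X')-\phi(X')\ge\phi(X)-\phi(X\cap X')\ge0.$$
So $X\cup X'$ is also a maximizer for the second problem. Taking $v=0$ and $A'=A$ shows that a largest maximizer exists. The general case gives monotonicity. ∎

*Proof of Lemma 2.* The set $F_\tau$ is the largest maximizer of $v/\tau-r$. By Lemma 1, it is a flat that shrinks with $\tau$ and grows with $v$. It is empty for large $\tau$ because $M$ is loopless. Hence $p^v$ is a price vector and is nondecreasing in $v$.

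Part 1 follows by comparing $F_\tau$ with $F_\tau\cup A$.

For part 2, the function $\tau\mapsto\max_F(v(F)-\tau r(F))$ is continuous and piecewise linear, with slope $-r(F_\tau)$ away from its breakpoints. It equals $v(\Pi)$ at zero and vanishes for large $\tau$. Thus $\int_0^\infty r(F_\tau)\,d\tau=v(\Pi)$.

For continuity in part 3, let $v\le v'$, with flats $F_\tau\subseteq F'_\tau$. If $\pi\in F'_\tau\setminus F_\tau$, then $r(F'_\tau)\ge r(F_\tau)+1$. Integrating gives $0\le p^{v'}_\pi-p^v_\pi\le v'(\Pi)-v(\Pi)$. For two arbitrary vectors, compare each with their coordinatewise maximum.

For part 4, let $A$ lie in the layer of price $\tau\geq0$. For all $\tau'$ slightly larger than $\tau$, we have $F_{\tau'}=\{p^v>\tau\}$. Letting $\tau'\downarrow\tau$ in part 1 gives $v(A)\le\tau\, r(A\mid\{p^v>\tau\})$. Summing over layers gives $v\le h_{p^v}$. Dividing by the positive prices before summing gives $v/p^v\in P(N_{p^v})\subseteq P(M)$. ∎
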